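\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\MW}{\operatorname{MW}}
\newcommand{\OG}{\mathrm{O}}
\newcommand{\Pos}{\overline{\mathcal{P}}}

\begin{document}

\title[Rational surfaces with finitely many $(-1)$-curves]
{Nef cones and automorphisms of rational surfaces with finitely many $(-1)$-curves}
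\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth rational surface with only finitely many $(-1)$-curves
need not have a polyhedral nef cone.
Using the Mordell-Weil group of an elliptic fibration,
we construct an anticanonical rational surface with exactly eight $(-1)$-curves,
infinitely many $(-2)$-curves, and an automorphism acting on the Picard lattice with infinite order.
We also construct a rational surface with a single $(-1)$-curve and a non-polyhedral nef cone.
Its Picard number is $11$, which is the least possible.
\end{abstract}

\maketitle

\section{Introduction}
The base field is $\C$, and surfaces are smooth and projective unless otherwise stated.

Let $X$ be a rational surface, and let
\[
\Nef(X)\;\subset\;\Pic(X)\otimes\R
\]
be its nef cone.
Every curve of negative self-intersection defines a facet of $\Nef(X)$.
Hence, if $\Nef(X)$ is polyhedral, then $X$ has only finitely many $(-1)$-curves.
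This paper is concerned with the converse:
\begin{equation}\label{eq:question}
\parbox{10cm}{\emph{If a rational surface has only finitely many $(-1)$-curves,
is its nef cone rational polyhedral?}}
\end{equation}
The question goes back to the work of Lahyane and Harbourne~\cite{LH};
see also Totaro~\cite[Section~5]{Totaro}.
It is shown in~\cite{LH} that the effective monoid of an anticanonical rational surface
is finitely generated if and only if
there are finitely many $(-1)$-curves \emph{and} finitely many $(-2)$-curves.
For anticanonical surfaces, therefore, the issue is whether the second condition follows from the first.
The answer to~\eqref{eq:question} is affirmative
for surfaces underlying a klt Calabi-Yau pair,
as a consequence of the cone conjecture proved in~\cite{Totaro}.

We answer~\eqref{eq:question} in the negative, even for anticanonical surfaces.

\begin{theorem}\label{thm:main}
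\begin{enumerate}[{\rm (1)}]
\item There exists a rational surface $X$ with an anticanonical cycle of rational curves
such that $X$ has exactly eight $(-1)$-curves and infinitely many $(-2)$-curves.
The image of $\Aut(X)\to\OG(\Pic(X))$ is infinite.
\item There exists a rational surface with an anticanonical cycle of rational curves
and with only finitely many $(-1)$-curves
whose automorphism group contains a non-abelian free group and an element of positive entropy.
\end{enumerate}
\end{theorem}

Thus ``klt'' cannot be replaced by ``log canonical'' in the result quoted above.
The surface in~(1) has Picard number $66$.
When we do not ask for an anticanonical divisor,
we can determine the first Picard number at which~\eqref{eq:question} fails.

\begin{theorem}\label{thm:eleven}
There exists a rational surface of Picard number $11$, defined over $\Q$,
that has exactly one $(-1)$-curve and whose nef cone is not polyhedral.
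In Picard number at most $10$, the answer to~\eqref{eq:question} is affirmative.
\end{theorem}

The last sentence of Theorem~\ref{thm:eleven} is in essence known (see~\cite{LH,Nikulin}),
and we include a short proof.

The proof of Theorem~\ref{thm:main} consists of three parts.
\begin{enumerate}[(a)]
\item Let $C$ be a sufficiently negative component of an anticanonical cycle.
We show that, if all $(-1)$-curves that meet $C$ and are not contained in the cycle
pass through the same point of $C$, then there is at most one such curve.
\item We take a rational elliptic surface with a fiber of type $\mathrm{I}_8$
whose Mordell-Weil group is infinite, but acts on this fiber through a finite group.
\item We blow up eight points of this fiber repeatedly.
The sections become $(-2)$-curves, a translation of infinite order survives,
and (a) shows that the last exceptional curves are the only $(-1)$-curves.
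\end{enumerate}
Part (a) is the main point, because a blow-up usually creates many $(-1)$-curves
other than its exceptional curve.

For surfaces with an anticanonical cycle, see~\cite{Looijenga,GHK,Friedman}.
Those used here have trivial period point in the sense of Gross, Hacking and Keel~\cite{GHK}.
Li~\cite{Li} proved a cone conjecture for such surfaces,
and Li and Torres~\cite{LiTorres} lifted Mordell-Weil translations to their blow-ups
to obtain non-arithmetic automorphism groups.
Lifting automorphisms by blowing up fixed points is an older device; see~\cite{Harbourne}.
The surface in Theorem~\ref{thm:eleven} is obtained from a chain of infinitely near points,
as are those studied in~\cite{GM}.
We detect that its nef cone is not polyhedral by a criterion from~\cite{CLTU},
which is applied there to curves of genus one, and here to a curve of genus two.

In Section~\ref{sec:notation}, we fix notation.
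Section~\ref{sec:rulings} contains part (a).
In Section~\ref{sec:MW}, we carry out (b) and (c), and prove Theorem~\ref{thm:main}.
Section~\ref{sec:eleven}, which is independent of Sections~\ref{sec:rulings} and~\ref{sec:MW},
is devoted to Theorem~\ref{thm:eleven}.

\section{Notation and terminology}\label{sec:notation}
A \emph{curve} is reduced and irreducible.
A \emph{$(-m)$-curve} is a smooth rational curve of self-intersection $-m$.
We use the same letter for a divisor and its class.
The Picard number of $X$ is denoted by $\rho(X)$,
and the Hirzebruch surface with a section of self-intersection $-b\le 0$ by $\F_b$.
We write $\Pos_X$ for the closure of the positive cone,
and $\NE(X)$ for the closed cone of curves. The cones $\NE(X)$ and $\Nef(X)$ are dual, and
\[
\Nef(X)\;\subset\;\Pos_X\;\subset\;\NE(X).
\]

\begin{definition}
A \emph{ruling} of $X$ is the class of a fiber of a morphism $X\to\PP^1$
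whose general fiber is isomorphic to $\PP^1$.
Two rulings $A$ and $A'$ are \emph{adjacent} if $A\cdot A'=1$.
\end{definition}

Every rational surface other than $\PP^2$ has a ruling.
Two adjacent rulings define a morphism $X\to\PP^1\times\PP^1=\F_0$ of degree one.

\begin{definition}
A \emph{Looijenga pair} $(X,D)$ consists of a rational surface $X$
and a divisor $D\in|-K_X|$ that is a cycle of smooth rational curves
or an irreducible rational curve with one node.
An \emph{interior blow-up} is the blow-up at a smooth point of $D$,
with $D$ replaced by its strict transform.
A \emph{corner blow-up} is the blow-up at a node of $D$,
with $D$ replaced by its reduced total transform.
\end{definition}

Let $(X,D)$ be a Looijenga pair.
A $(-1)$-curve that is not a component of $D$ has intersection number $1$ with $D$,
and hence meets $D$ transversely at a single smooth point.
It follows that every birational morphism from $X$ to a smooth surface
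is a composite of interior and corner blow-ups of Looijenga pairs.

\section{Rulings and $(-1)$-curves}\label{sec:rulings}
\subsection{Moving a $(-1)$-curve into a fiber}
The following is a form of the classical Noether-Fano method
(see~\cite[Chapter~2]{KSC}).
We give the proof, because we need all the rulings to be morphisms on $X$ itself.

\begin{lemma}\label{lem:descent}
Let $X$ be a rational surface with $\rho(X)\ge 3$,
let $A$ be a ruling, and let $e$ be a $(-1)$-curve with $A\cdot e>0$.
Then there exists a ruling $A'$ adjacent to $A$ such that $A'\cdot e<A\cdot e$.
\end{lemma}

\begin{proof}
We put $a:=A\cdot e$.
Among the birational morphisms $\pi\colon X\to\F_b$ such that $A$ is the pull-back of a fiber $F$,
we choose one for which the curve $\bar e:=\pi(e)$ has the least self-intersection.
Let $E_1,\dots,E_r$ be the total exceptional classes of $\pi$, where $r\ge 1$,
and put $m_i:=e\cdot E_i\ge 0$.
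The maximum $m$ of the $m_i$ is the multiplicity of $\bar e$
at a point $p\in\F_b$ that is blown up by $\pi$.
The elementary transformation at $p$ gives another birational morphism of the same kind,
and replaces $\bar e^2$ by $\bar e^2-m^2+(a-m)^2$.
Hence $m\le a/2$.

The class $K_{\F_b}+(2/a)\bar e$ has degree $0$ on $F$, so it is equal to $cF$ for some $c\in\Q$.
Intersecting
\[
K_X+\frac{2}{a}\,e=cA+\sum_i\Bigl(1-\frac{2m_i}{a}\Bigr)E_i
\]
with $e$, we obtain $-1-2/a\ge ca$, and hence $c<0$.
Let $\sigma\subset\F_b$ be a section with $\sigma^2=-b$, and put $s:=\bar e\cdot\sigma$. Then
\begin{equation}\label{eq:c}
b-2+2s/a=c<0.
\end{equation}
If $\bar e\ne\sigma$, then $s\ge 0$, and hence $b\le 1$.
If $\bar e=\sigma$, then $a=1$ and $m=0$, and hence $b=-e^2=1$.

Suppose that $b=0$. Then $s<a$ by~\eqref{eq:c}, and we take $A':=\pi^*\sigma$.

Suppose that $b=1$. Then $2s<a$, so $d:=a+s$ satisfies $d>3s$.
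We claim that $m>s$. This is clear if $s<0$.
If $s\ge 0$ and $m\le s$, then $e^2=K_X\cdot e=-1$ gives
\[
d^2+1=s^2+\sum_i m_i^2\;\le\; s\Bigl(s+\sum_i m_i\Bigr)=s(3d-1)\;\le\; d^2,
\]
which is absurd.
Next, we have $p\notin\sigma$.
Indeed, this follows from $m>s$ if $\bar e\ne\sigma$, and from $m=0$ if $\bar e=\sigma$.
Let $\F_1\to\PP^2$ be the contraction of $\sigma$.
The lines through the image of $p$ define a ruling $A'$ of $X$,
and we have $A\cdot A'=1$ and $A'\cdot e=d-m<a$.
\end{proof}

\subsection{A very negative component of the boundary}
Let $(X,D)$ be a Looijenga pair such that $D$ has $n\ge 2$ components,
and let $C$ be one of them.

\begin{definition}
A \emph{$C$-curve} is a $(-1)$-curve on $X$ that meets $C$ and is not a component of $D$.
\end{definition}

\begin{proposition}\label{prop:unique}
Suppose that $C^2\le -n-1$, and that all $C$-curves pass through the same point of $C$.
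Then there exists at most one $C$-curve.
\end{proposition}

\begin{proof}
We say that a birational morphism $\varphi\colon X\to\F_b$ is \emph{good}
if $\varphi(C)$ is a point or a curve of non-negative self-intersection.
A ruling of $X$ is \emph{good} if it is the pull-back of a ruling by a good morphism.
A ruling $A$ is good in each of the following cases:
\begin{itemize}
\item $A$ is adjacent to some ruling, because every birational morphism to $\F_0$ is good;
\item $A\cdot C\ne 1$, because a negative curve on $\F_b$ is a section.
\end{itemize}

\emph{Step 1. A good morphism $\varphi$ contracts a $C$-curve $E$ and a $(-2)$-curve meeting $E$.}

We factor $\varphi$ into interior and corner blow-ups.
Let $k$ be the number of corner blow-ups.
Each of them adds a component to the boundary, so $k\le n-1$.
Let $\ell$ be the number of interior blow-ups whose center lies on
the boundary component corresponding to $C$. We claim that
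\begin{equation}\label{eq:count}
C^2\ge -k-\ell.
\end{equation}
If $\varphi(C)$ is a smooth curve, then it has self-intersection $\ge 0$,
and each blow-up on it lowers this number by $1$.
If $\varphi(C)$ is a singular curve, then it is the whole anticanonical divisor of $\F_b$
and has self-intersection $8$.
One corner blow-up lowers this number by $4$, and every other blow-up on the curve lowers it by $1$.
If $\varphi(C)$ is a point, then $C$ first appears, with self-intersection $-1$,
at one of the $k$ corner blow-ups.
Thus~\eqref{eq:count} holds in all cases, and we obtain $\ell\ge 2$.

The exceptional curve of an interior blow-up meets the boundary at one smooth point.
Since all centers lie on the boundary,
this curve is affected later only by an interior blow-up at that point.
Hence the $\ell$ exceptional curves form, on $X$, disjoint chains with self-intersections
$(-1,-2,\dots,-2)$.
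Each chain begins with a $C$-curve, and distinct chains meet $C$ at distinct points.
By the hypothesis, there is only one chain. Its length is $\ell\ge 2$, which proves Step~1.

\emph{Step 2. For a good ruling $A$, there exists exactly one $C$-curve $E(A)$ with $A\cdot E(A)=0$.}

By Step~1, we have a $C$-curve $E$ and a $(-2)$-curve $R$
with $A\cdot E=A\cdot R=0$ and $E\cdot R>0$.
Suppose that $E'\ne E$ is a $C$-curve with $A\cdot E'=0$.
The curves $E$ and $E'$ meet by the hypothesis, so $(E+E')^2\ge 0$.
By the Hodge index theorem, $E+E'$ is proportional to $A$.
This contradicts $(E+E')\cdot R>0$.

\emph{Step 3. If $A$ and $A'$ are adjacent, then $E(A)=E(A')$.}

Indeed, the $C$-curve contracted by the associated morphism $X\to\F_0$
is orthogonal to both $A$ and $A'$.

\emph{Step 4.} Suppose that $e$ and $e'$ are distinct $C$-curves. Then $\rho(X)\ge 3$.
Applying Lemma~\ref{lem:descent} repeatedly, we find a ruling $A$ with $A\cdot e=0$.

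If $A\cdot e'=0$, then $e+e'$ is proportional to $A$, as in Step~2.
Intersecting with $K_X$, we see that $A=e+e'$. Hence $A\cdot C=2$ and $A$ is good,
which contradicts Step~2.

If $A\cdot e'>0$, then Lemma~\ref{lem:descent} gives rulings $A=A_0,A_1,\dots,A_N$ with $N\ge 1$
such that consecutive ones are adjacent and $A_N\cdot e'=0$.
They are all good, and Steps~2 and~3 give $e=E(A_0)=E(A_N)=e'$, a contradiction.
\end{proof}

\section{The action of a Mordell-Weil group on an anticanonical cycle}\label{sec:MW}
\subsection{Special blow-ups of a toric surface}
Let $T$ be a toric surface.
Let $v_1,\dots,v_n\in\Z^2$ be the primitive generators of the rays of its fan in cyclic order,
and let $D=D_1+\dots+D_n$ be the toric boundary. Indices are taken modulo $n$.
Let $z_j$ be the character whose exponent is orthogonal to $v_j$ and pairs to $1$ with $v_{j-1}$.
Then $z_j$ is a coordinate on $D_j$, and takes the values $0$ and $\infty$ at the nodes of $D$.

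\begin{definition}
The \emph{special point} $p_j\in D_j$ is the point $z_j=-1$.
A \emph{special blow-up} of $T$ is a Looijenga pair obtained from $(T,D)$
by performing, for each $j$, some number $k_j\ge 0$ of successive interior blow-ups at $p_j$.
Here we keep the names $D_j$ and $p_j$ for the strict transform of $D_j$ and the corresponding point on it.
\end{definition}

Note that $p_j$ depends only on $v_j$, since $-1$ is fixed by $z_j\mapsto z_j^{-1}$.
The next lemma expresses the well-known fact that special blow-ups have trivial period point~\cite{GHK}.

\begin{lemma}\label{lem:special}
On a special blow-up $(X,D)$ of $T$, every $(-1)$-curve $e$ that is not a component of $D$
meets $D$ at a special point.
\end{lemma}

\begin{proof}
Suppose that $e$ meets $D$ at a non-special point $p\in D_i$.
Then the image $\Gamma\subset T$ of $e$ is a curve that meets the boundary transversely at $p$,
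and otherwise only at special points.
Let $g$ be a Laurent polynomial defining $\Gamma$ in the torus,
and let $P_j$ be the face of its Newton polygon on which $v_j$ is minimal.
Since $\Gamma$ avoids the node $D_j\cap D_{j+1}$,
the faces $P_j$ and $P_{j+1}$ have a vertex in common.
Let $c_j\ne 0$ be the coefficient of $g$ at this vertex.
The divisor $\Gamma|_{D_j}$ is defined by the part of $g$ supported on $P_j$,
which is, up to a monomial,
\[
c_{j-1}+\dots+c_j z_j^{\ell_j},\qquad \ell_j:=\Gamma\cdot D_j.
\]
(If $\ell_j=0$, this is the single term $c_{j-1}=c_j$.)
Hence the product of the values of $-z_j$ over the divisor $\Gamma|_{D_j}$ is $c_{j-1}/c_j$.
Multiplying over all $j$, we obtain $-z_i(p)=1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:special}
Let $(X,D)$ be a special blow-up of a toric surface with $n$ boundary components.
Suppose that $k_j\ge 1$ and that $D_j^2\le -n-1$ on $X$ for every $j$.
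Then $X$ has exactly $n$ $(-1)$-curves.
\end{theorem}

\begin{proof}
No component of $D$ is a $(-1)$-curve, so every $(-1)$-curve is a $D_j$-curve for a unique $j$.
The last exceptional curve over $p_j$ is a $D_j$-curve,
and it is the only one by Lemma~\ref{lem:special} and Proposition~\ref{prop:unique}.
\end{proof}

\subsection{An elliptic fibration}\label{subsec:Y}
From now on, $T$ is the toric surface given by the following table.
\[
\renewcommand{\arraystretch}{1.2}
\setlength{\arraycolsep}{3pt}
\begin{array}{c|cccccccc}
j&1&2&3&4&5&6&7&8\\ \hline
v_j&(1,0)&(0,1)&(-1,2)&(-1,1)&(-1,0)&(-1,-1)&(0,-1)&(1,-1)\\
D_j^2&-1&-2&-1&-2&-2&-1&-2&-1
\end{array}
\]
Let $(Y,D)$ be the special blow-up of $T$ at $p_1,p_3,p_6,p_8$, each taken once.
Then $\rho(Y)=10$, and $D$ is a cycle of eight $(-2)$-curves. We put
\[
f:=x+y+\frac{1}{x}+\frac{1}{xy}.
\]

\begin{proposition}\label{prop:Y}
The function $f$ defines an elliptic fibration $Y\to\PP^1$ with infinitely many sections,
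each of which is a $(-1)$-curve passing through a special point.
There exists a translation $\tau\in\Aut(Y)$ of this fibration
that fixes $D$ pointwise and acts on $\Pic(Y)$ with infinite order.
\end{proposition}

\begin{proof}
The Newton polygon $P$ of $f$ has vertices $(1,0)$, $(0,1)$, $(-1,0)$, $(-1,-1)$.
The minimum of each $v_j$ on $P$ is $-1$.
It is attained on an edge of lattice length one for $j=1,3,6,8$, and at a vertex otherwise.
Hence the polar divisor of $f$ on $T$ is $D$,
and the zero divisor meets $D$ exactly at $p_1,p_3,p_6,p_8$, transversely.
Therefore $f$ is a morphism on $Y$, and its fiber over $\infty$ is $D\in|-K_Y|$.
It is a relatively minimal elliptic fibration with a fiber of type $\mathrm{I}_8$,
and the four exceptional curves are sections. We choose one of them as the zero section.

For $\lambda\in\C$, the fiber over $\lambda$ is the closure of the locus $f=\lambda$ in the torus.
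The Newton polygon of $f-\lambda$ is $P$. Its edge vectors
\[
(-1,1),\quad(-1,-1),\quad(0,-1),\quad(2,1)
\]
are primitive, and no non-empty proper subset of them has sum zero.
Hence $P$ is not a non-trivial Minkowski sum of lattice polytopes, and $f-\lambda$ is irreducible.
By the Shioda-Tate formula~\cite[Chapter~6]{SS},
the Mordell-Weil group $\MW$ has rank $10-2-7=1$.

A section has intersection number $1$ with $-K_Y$, so it is a $(-1)$-curve.
By Lemma~\ref{lem:special}, it passes through one of the eight special points.
The smooth locus $D^{\mathrm{sm}}$ of $D$ is a group,
and a translation acts on it through the specialization homomorphism
\[
\MW\;\to\;D^{\mathrm{sm}}\cong\C^{\times}\times\Z/8\Z;
\]
see~\cite[Section~5.6]{SS}.
We have just seen that the image of this homomorphism is finite.
Let $\tau$ be the translation by an element of infinite order in its kernel.
Then $\tau$ fixes $D$ pointwise.
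The images of the zero section by the powers of $\tau$ are distinct $(-1)$-curves,
and hence have distinct classes.
\end{proof}

\begin{lemma}\label{lem:lift}
An automorphism of a Looijenga pair that fixes the boundary pointwise
lifts to every interior or corner blow-up, and the lift fixes the new boundary pointwise.
\end{lemma}

\begin{proof}
The center is fixed, so the automorphism lifts.
At a node, the differential is the identity on the tangent lines of both branches.
Hence the lift is the identity on the exceptional curve of a corner blow-up.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
(1) Let $X$ be obtained from $Y$ by seven successive interior blow-ups at each of $p_1,\dots,p_8$.
Then $X$ is a special blow-up of $T$ with $\rho(X)=66$ and $D_j^2=-9$ for all $j$.
By Theorem~\ref{thm:special}, it has exactly eight $(-1)$-curves.

A section of $Y\to\PP^1$ passes through exactly one special point, and is transverse to $D$ there.
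Hence it contains exactly one of the $56$ centers, and its strict transform is a $(-2)$-curve.
Thus $X$ has infinitely many $(-2)$-curves.
By Lemma~\ref{lem:lift}, the translation $\tau$ lifts to $X$,
and the lift acts on $\Pic(X)$ with infinite order.

(2) Interchanging $x$ and $y$ in Section~\ref{subsec:Y}, we obtain $T'$, $Y'$, $f'$ and $\tau'$.
Let $\widetilde T$ be a toric surface whose fan refines the fans of both $T$ and $T'$,
and let $\widetilde X$ be a special blow-up of $\widetilde T$ with all $k_j$ sufficiently large.
By Theorem~\ref{thm:special}, the surface $\widetilde X$ has only finitely many $(-1)$-curves.
It is obtained from each of $Y$ and $Y'$ by corner and interior blow-ups,
so both $\tau$ and $\tau'$ lift to $\widetilde X$.

These lifts act on $\Pic(\widetilde X)$ with infinite order,
and fix the classes of the fibers of $f$ and of $f'$, respectively.
Hence they are parabolic isometries of the hyperbolic space associated with $\Pic(\widetilde X)$.
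The form $df\wedge df'$ does not vanish at $(x,y)=(1,1)$,
so the two fibrations are distinct, and so are the two parabolic fixed points.
By the ping-pong lemma, sufficiently high powers of $\tau$ and $\tau'$
generate a free group of rank two containing a loxodromic element.
Such an element has positive entropy by the theorem of Gromov and Yomdin; see~\cite{Cantat}.
\qed

\section{A surface of Picard number $11$}\label{sec:eleven}
\subsection{The surface $X_b$}
For $b\in\C$, let $S_b\subset\PP(1,1,2,3)$ be defined in the coordinates $(z,t,x,y)$ by
\[
y^2=x^3+tz^5+bz^6 .
\]
This is a singular del Pezzo surface of degree one with $-K_{S_b}=\mathcal{O}(1)$.
Its only singular point is $(0,1,0,0)$, which is of type $E_8$.
Let $Z$ be the cuspidal curve $z=0$.
The complement of $Z$ is an affine plane, so $Z$ generates the class group,
and every curve on $S_b$ is cut out by a weighted form.
The anticanonical pencil gives the elliptic surface $y^2=x^3+t+b$,
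and $Z$ gives the simple component of its fiber of type $\mathrm{II}^*$.
Hence, on the minimal resolution of $S_b$,
the strict transform of $Z$ is a $(-1)$-curve attached to the end of the longest arm of the $E_8$-configuration.

At the point $p:=(0,1,1,1)\in Z$, we set $t=1$ and use $z$ and $u:=x-1$ as local coordinates.
Let $p'$ be the point infinitely near to $p$ in the direction $u=0$, which is transverse to $Z$.
Let $X_b$ be the blow-up of the minimal resolution of $S_b$ at $p$ and $p'$. Then $\rho(X_b)=11$.

The surface $X_b$ contains a chain of nine $(-2)$-curves followed by a $(-1)$-curve,
and one more $(-2)$-curve attached to the third member of the chain.
Contracting the chain, we obtain $\PP^2$.
Thus $\Pic(X_b)$ has the usual basis $H,E_1,\dots,E_{10}$,
in which $E_9$ and $E_{10}$ are the total exceptional classes of $p$ and $p'$, and
\begin{equation}\label{eq:roots}
H-E_1-E_2-E_3,\qquad E_i-E_{i+1}\quad(i=1,\dots,9)
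\end{equation}
are classes of $(-2)$-curves.

\begin{proposition}\label{prop:one}
The only $(-1)$-curve on $X_b$ is $E_{10}$.
\end{proposition}

\begin{proof}
Let $dH-\sum m_iE_i$ be another one.
It has non-negative intersection with $E_{10}$ and with the curves~\eqref{eq:roots},
so $m_1\ge\dots\ge m_{10}\ge 0$ and $d\ge m_1+m_2+m_3$.
Since $\sum m_i=3d-1$, we have
\[
d^2+1=\sum m_i^2\le m_1(m_1-m_3)+m_2(m_2-m_3)+3dm_3\le d(m_1+m_2+m_3)\le d^2,
\]
which is absurd.
\end{proof}

\subsection{A curve of genus two}
We define weighted forms of degrees $2,3,4,5$ by
\begin{gather*}
u:=x-t^2,\qquad V:=y-t^3-\tfrac32\,tu,\qquad G:=tV-\tfrac38\,u^2,\\
\Phi_b:=6(t-bz)G+uV-3z^5 .
\end{gather*}
Let $C_b\subset X_b$ be the strict transform of the divisor $\Phi_b=0$,
and let $h\in\Pic(X_b)$ be the pull-back of $Z$.

\begin{lemma}\label{lem:Cb}
For every $b$, the divisor $C_b$ is reduced and irreducible, and its class is $5h-4E_9-3E_{10}$.
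In particular, $C_b^2=0$, and $C_b$ has arithmetic genus $2$.
\end{lemma}

\begin{proof}
We parametrize $Z$ by $(z,t,x,y)=(0,1,s^2,s^3)$.
A form of degree $d$ restricts to a polynomial in $s$ of degree at most $d$ without linear term.
We have
\[
V|_Z=(s-1)^2(s+\tfrac12),\quad
G|_Z=-\tfrac18(s-1)^3(3s+1),\quad
\Phi_b|_Z=\tfrac14(s-1)^4(4s+1).
\]
In particular, $\Phi_b$ does not vanish at the singular point $s=0$ of $S_b$.
Every factor of $(s-1)^4(4s+1)$ of degree $1,\dots,4$ has a non-zero linear term.
Hence the divisor $\Phi_b=0$ is reduced and irreducible.

Near $p$, we have $y=(1+u)^{3/2}+\frac12(z^5+bz^6)(1+u)^{-3/2}$ modulo $z^{10}$. This gives
\begin{equation}\label{eq:G}
G\equiv-\tfrac1{16}u^3+\tfrac3{128}u^4\pmod{(u^5,z^5)},\qquad V=\tfrac38u^2+G,
\end{equation}
and, modulo the ideal $(u^6,\,zu^5,\,z^5u^2,\,z^6u,\,z^{10})$,
\begin{equation}\label{eq:Phi}
64\,\Phi_b\equiv u^3(5u+24bz-3u^2-9bzu)-256z^5u-192b^2z^7 .
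\end{equation}
Every monomial $z^iu^j$ of $\Phi_b$ satisfies $i+j\ge 4$ and $i+2j\ge 7$,
with equality for $u^4$ and for $z^5u$, respectively.
Hence the multiplicities at $p$ and $p'$ are $4$ and $3$.
Since $h^2=1$ and $K_{X_b}=-h+E_9+E_{10}$, we obtain $C_b^2=0$ and $K_{X_b}\cdot C_b=2$.
\end{proof}

As these multiplicities do not depend on $b$,
the curves $C_b$ form a flat family over the $b$-line, defined over $\Q$.
Let $R$ be the $(-2)$-curve of class $E_9-E_{10}$.
Since $C_b\cdot R=1$, the curves $C_b$ and $R$ meet transversely at one point $q_b$.
We consider the class
\begin{equation}\label{eq:delta}
\delta(b):=(K_{X_b}+C_b-2R)|_{C_b}=K_{C_b}-2q_b
\end{equation}
of degree $0$.
By~\eqref{eq:G}, every monomial $z^iu^j$ of $G$ or of $zV$ satisfies $i+j\ge 3$ and $i+2j\ge 5$.
Hence $G$ and $zV$ define sections of
\[
K_{X_b}+C_b=4h-3E_9-2E_{10}.
\]
Being forms of degree $4$, they do not vanish identically on $C_b$.
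Thus $\xi:=G/(zV)$ is the ratio of two non-zero sections of $K_{C_b}$.
If $C_b$ is smooth and $\xi$ is not constant on it, then $\xi$ is the hyperelliptic double covering,
and $\delta(b)=0$ holds if and only if $\xi$ is ramified at $q_b$.

\begin{lemma}\label{lem:delta}
The curve $C_0$ is smooth, and $\delta(0)=0$.
If $b\ne 0$ and $C_b$ is smooth, then $\delta(b)\ne 0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:Phi}, the curve $\Phi_0=0$ has two branches at $p$.
On one of them, which we call $\beta$, the functions $z$ and $u$ have orders $3$ and $5$.
The other is smooth.
Let $\zeta$ be a primitive fifth root of unity.
The automorphism $z\mapsto\zeta z$ of $S_0$ acts non-trivially on the normalization of $C_0$.
It fixes at least three points, namely the two branches at $p$ and the point $s=-1/4$ of $Z$.
By the Riemann-Hurwitz formula, the geometric genus of $C_0$ is at least $2$.
Hence $C_0$ is smooth.

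The branch $\beta$ has multiplicities $3$ and $2$ at $p$ and $p'$, so it corresponds to $q_0$.
By~\eqref{eq:G}, the order of $zV$ on $\beta$ is $13$, and the order of $G$ is at least $15$.
Hence $\xi$ has a multiple zero at $q_0$, and $\delta(0)=0$.

Suppose that $b\ne 0$, and put $c:=-24b/5$.
Then $q_b$ corresponds to the smooth branch at $p$ tangent to $u=cz$, on which $z$ is a local parameter.
On this branch, \eqref{eq:Phi} gives $5u+24bz=3u^2+9bzu+O(z^3)$, and hence
\[
u=cz\bigl(1+\tfrac9{40}\,cz+O(z^2)\bigr).
\]
By~\eqref{eq:G}, we obtain
\[
\xi=-\frac{u}{6z}\bigl(1-\tfrac5{24}\,u+O(z^2)\bigr)
=-\frac{c}{6}\bigl(1+\tfrac1{60}\,cz+O(z^2)\bigr).
\]
Thus $\xi$ is non-constant and unramified at $q_b$.
\end{proof}

\begin{proposition}\label{prop:nontorsion}
If $b$ is a sufficiently large prime number, then $C_b$ is smooth and $\delta(b)$ has infinite order.
\end{proposition}

\begin{proof}
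Since $C_0$ is smooth, there exist an integer $M>0$
and an open subscheme $U$ of the $b$-line over $\Z[1/M]$, containing the section $b=0$,
over which the $C_b$ extend to a smooth projective family
and $\delta$ extends to a section of its relative Jacobian.
Let $\ell$ be a prime not dividing $2M$.
Then $b=\ell$ is a $\Z_\ell$-point of $U$ congruent to $b=0$.
By Lemma~\ref{lem:delta}, the class $\delta(\ell)$ is a non-zero element of
the kernel of reduction of an abelian scheme over $\Z_\ell$.
This kernel is torsion-free, because $\ell$ is odd.
\end{proof}

\subsection{A criterion for non-polyhedrality}
We recall the following from~\cite[Section~2]{CLTU} (see also~\cite{Nikulin}), together with its proof.

\begin{lemma}\label{lem:criterion}
Let $X$ be a rational surface with $\rho(X)\ge 3$, and let $C\subset X$ be a curve with $C^2=0$.
If $\Nef(X)$ is polyhedral, then every $N\in\Pic(X)$ with $N\cdot C=0$ restricts to a torsion class on $C$.
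\end{lemma}

\begin{proof}
The class $C$ is nef and lies on the boundary of the polyhedral cone $\NE(X)$.
A supporting hyperplane of $\NE(X)$ through $C$ also supports $\Pos_X$, and hence is equal to $C^{\perp}$.
Therefore $C$ lies in the relative interior of a facet of $\NE(X)$, and this facet spans $C^{\perp}$.
Since $\rho(X)\ge 3$, no extremal ray of this facet contains $C$.
By the Hodge index theorem, these rays have negative square,
so they are spanned by curves~\cite[Lemma~1.22]{KM}.
These curves are disjoint from $C$, and a non-zero multiple of $N$ is an integral combination of them.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eleven}}
Let $b$ be a sufficiently large prime number.
Then $X_b$ is defined over $\Q$, and has exactly one $(-1)$-curve by Proposition~\ref{prop:one}.
By~\eqref{eq:delta}, Proposition~\ref{prop:nontorsion} and Lemma~\ref{lem:criterion},
its nef cone is not polyhedral.

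Now let $X$ be a rational surface with $\rho(X)\le 10$ and with finitely many $(-1)$-curves.
We may assume that $\rho(X)\ge 3$.
Since $K_X^2\ge 0$, the Riemann-Roch theorem gives a divisor $D\in|-K_X|$.
A negative curve that is not a component of $D$ is a $(-1)$-curve or a $(-2)$-curve.
The lattice $K_X^{\perp}$ modulo its radical is negative-definite.
Distinct $(-2)$-curves have distinct images in it, since otherwise their intersection number would be $-2$.
Hence $X$ has only finitely many negative curves $\Gamma_1,\dots,\Gamma_r$, and
\[
\NE(X)=\Pos_X+\sum_i\R_{\ge 0}\,\Gamma_i .
\]
Let $Q$ be the rational polyhedral cone of classes that are non-negative
on all $\Gamma_i$ and on a fixed ample class. Then $\Nef(X)=Q\cap\Pos_X$.

Suppose that $Q\not\subset\Pos_X$.
Then the interior of $Q$ contains a non-empty open subset $\Omega$ of the boundary of $\Pos_X$.
For $w\in\Omega$, we have $w^{\perp}\cap\NE(X)=\R_{\ge 0}\,w$, so $w$ spans an extremal ray of $\NE(X)$.
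Moreover, $K_X\cdot w\le 0$, because $w$ is nef and $-K_X$ is effective.
Since $\rho(X)\ge 3$, the set $\Omega$ is not contained in $K_X^{\perp}$,
and we obtain uncountably many $K_X$-negative extremal rays.
This contradicts the cone theorem~\cite[Theorem~1.24]{KM}.
Therefore $\Nef(X)=Q$.
\qed

\begin{remark}
We do not know whether $X_b$ has infinitely many negative curves.
We also do not claim that the numbers $8$ and $66$ in the example of Theorem~\ref{thm:main}\,(1) are minimal.
\end{remark}

\end{document}
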